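# A short proof of the percolation scaling window under the triangle condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borgs, Chayes, van der Hofstad, Slade and Spencer proved that, on a finite transitive graph with $V$ vertices and degree $\Omega$ satisfying the triangle condition, the largest percolation cluster has order $V^{2/3}$ throughout a window of width $\Omega^{-1}V^{-1/3}$. We give a short self-contained proof. It uses no differential inequality for the magnetization and no exploration process. The main step is a two-sided bound on the Laplace transform of the cluster size. One side is Cauchy–Schwarz and the other is $e^x\ge1+x$. We also recover their results below and above the window, with explicit constants.

## 1. Introduction

### 1.1 The theorem

Let $G$ be a finite connected vertex-transitive graph with $V$ vertices and degree $\Omega$. Under $\mathbb P_p$, each edge is open independently with probability $p$. Write $C(x)$ for the cluster of $x$, $C=C(0)$ for the cluster of a fixed vertex, and $C_{\max}$ for a largest cluster. For real $k>0$ put
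$$\tau_p(x,y)=\mathbb P_p(x\leftrightarrow y),\qquad \chi(p)=\mathbb E_p|C|=\sum_y\tau_p(x,y),\qquad P_{\ge k}(p)=\mathbb P_p(|C|\ge k),$$
$$\nabla_p(x,y)=\sum_{u,v}\tau_p(x,u)\tau_p(u,v)\tau_p(v,y).$$
Fix $\lambda$ with $1<\lambda V^{1/3}<V$, and define $p_c$, $\epsilon_0$ and $\epsilon$ by
$$\chi(p_c)=\lambda V^{1/3}=1/\epsilon_0,\qquad \epsilon=\Omega(p-p_c).$$
The hypothesis is the finite-graph triangle condition:
$$\nabla_{p_c}(x,y)\le\mathbf 1_{x=y}+a\ \text{ for all }x,y,\qquad a\le\tfrac1{10},\qquad \epsilon_0\le\tfrac1{10}.\tag{T}$$
In [BCHSS], an unspecified small constant $b_0$ takes the place of $1/10$. The central result of that paper is its Theorem 1.3.

**Theorem 1 (scaling window).** *Assume (T) and $|\epsilon|\le\Lambda V^{-1/3}$. There are positive constants $b_1,\dots,b_8$ such that:*

1. *$b_2k^{-1/2}\le P_{\ge k}(p)\le b_3k^{-1/2}$ for $1\le k\le b_1V^{2/3}$;*
2. *$b_4V^{2/3}\le\mathbb E_p|C_{\max}|\le b_5V^{2/3}$, and for $\omega\ge1$,*
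$$\mathbb P_p\big(\omega^{-1}V^{2/3}\le|C_{\max}|\le\omega V^{2/3}\big)\ge1-b_6/\omega;$$
3. *$b_7V^{1/3}\le\chi(p)\le b_8V^{1/3}$.*

*Here $b_2,b_3$ are absolute, $b_5,b_8$ depend only on $\Lambda$, and the others depend only on $\lambda$ and $\Lambda$.*

We deduce it from parts (a)–(e) of the next theorem. Parts (f) and (g) complete the picture outside the window.

**Theorem 2.** *Assume (T) and write $\chi=\chi(p)$.*

**(a)** *If $p\le p_c$, then $\epsilon_0+(1-a)|\epsilon|\le1/\chi\le\epsilon_0+|\epsilon|$.*

**(b)** *If $p\ge p_c$ and $k>0$, then*
$$kP_{\ge k}(p)\le\mathbb E_p[|C|\wedge k]\le5(\sqrt k+\epsilon k),\qquad \mathbb E_p|C_{\max}|\le6V^{2/3}+5\epsilon V.$$

**(c)** *If $p\ge p_c$, then $\chi\le72(V^{1/3}+\epsilon^2V)$.*

**(d)** *If $p\le p_c$ and $1\le k\le\chi^2/100$, then $P_{\ge k}(p)\ge1/(40\sqrt k)$.*

**(e)** *If $p\le p_c$ and $0<k\le\chi^2/100$, then*
$$\mathbb P_p(|C_{\max}|\ge k)\ge(1+1600k\chi/V)^{-1},\qquad \mathbb E_p|C_{\max}|\ge\chi^2/300.$$

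**(f)** *If $p\le p_c$ and $L=\log(V/\chi^3)$, then*
$$\mathbb P_p(|C_{\max}|\ge2L\chi^2)\le\sqrt e\,(2L)^{-3/2},\qquad \mathbb E_p|C_{\max}|\le2L\chi^2.$$

**(g)** *If $0<\epsilon\le1$ and $\epsilon^{-2}\le k\le(100\epsilon\epsilon_0)^{-1}$, then $\epsilon/10\le P_{\ge k}(p)\le10\epsilon$.*

Section 5 deduces all the other theorems in Section 1 of [BCHSS].

### 1.2 Earlier proofs, and what is new

The proof in [BCHSS] starts from the Aizenman–Newman inequality for $\chi'$ [AN], as ours does. It then needs four more differential inequalities: two from [AB], a variant of one from [BA], and a new one for the supercritical susceptibility. It also uses an extrapolation principle and a Tauberian argument.

Later work gives shortcuts for individual steps.

- Hutchcroft [H2] derived the upper bound on the cluster tail from the bound on $\chi$. He used the relative entropy method of Dewan and Muirhead [DM]; see also [EGPS, Appendix A].
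- Duminil-Copin and Tassion [DT] and Vanneuville [Va] gave short alternatives to [AB].
- Finite-volume moment bounds follow from Hutchcroft's universal tightness theorem [H1], or from Gladkov's three-point inequality [Gl].

I know of no published proof of Theorem 1 assembled from these tools, but such a proof is the fair benchmark. The three main steps compare as follows.

| Step | [BCHSS] | With later tools | Here |
|---|---|---|---|
| Tail upper bound (b) | Barsky–Aizenman inequality, then extrapolation | Exploration algorithm, entropy of a stopped sequence, Pinsker-type inequality | $e^x\ge1+x$ |
| Susceptibility above $p_c$ (c) | Differential inequality for a ghost-field second moment | Universal tightness, or correlation inequalities for decision trees | Shortest pairing of four points, then Cauchy–Schwarz |
| Tail lower bound (d) | Two Aizenman–Barsky inequalities, then a Tauberian step | A sharpness argument, then a Tauberian step | Cauchy–Schwarz |

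The contribution is the proof in the last column, and in particular Lemma 5. Comparing the law of $C$ at two values of $p$ is an idea from [N, DM, H2]. The simplification here is to test the comparison on $e^{-h|C|}$. The likelihood ratio is also an exponential, so one tangent-line bound handles both factors.

Several ingredients are known, and I reprove them so that no work is hidden. Inequality (1), Lemma 4 and the method for (f) come from [AN]. The second-moment step in (e) is that of [BCHSS]. The proof of (g) adapts [DT] to finite $\chi$.

### 1.3 Standard facts used

For a function $f$ of the configuration, let $\Delta_ef$ be its value with the edge $e$ open minus its value with $e$ closed. Theorems 1 and 2 use three textbook facts [Gr, Chapter 2].

- **Monotonicity:** $\mathbb E_pf$ is nondecreasing in $p$ if $f$ is increasing.
- **Russo's formula:** $\frac d{dp}\mathbb E_pf=\sum_e\mathbb E_p\Delta_ef$.
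- **BK inequality:** the probability that given increasing events occur on pairwise disjoint sets of open edges is at most the product of their probabilities.

## 2. Three general lemmas

This section does not use (T). We omit $p$ from the notation when it is fixed.

**Lemma 3 (moments).** *For integers $n\ge1$, with $(-1)!!=1$,*
$$\mathbb E|C|^n\le(2n-3)!!\,\chi^{2n-1}.\tag{1}$$
*Moreover,*
$$\mathbb E|C|^2\le\min\big\{\chi^3,\ \sqrt{3V\chi^3}\big\}.\tag{2}$$

*Proof.* Suppose $x_1,\dots,x_n\in C$. Start with one segment, an open self-avoiding path from $0$ to $x_1$. For $j=1,\dots,n-1$, follow such a path from $x_{j+1}$ until it first meets one of the $2j-1$ existing segments, at a vertex $z_j$. Cut that segment at $z_j$, and add the new path as a segment. Segments of length zero are allowed.

This produces $2n-1$ edge-disjoint open segments, arranged in one of $1\cdot3\cdots(2n-3)$ tree patterns. Apply BK and sum over the $x_j$ and $z_j$, from the leaves towards $0$. Each segment contributes a factor $\chi$, which proves (1). For $n=2$, the bound before summation reads
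$$\mathbb P(u\leftrightarrow x,\ u\leftrightarrow y)\le\sum_z\tau(u,z)\tau(z,x)\tau(z,y).\tag{3}$$

Now take four points, not necessarily distinct, in one cluster. Among all ways to split them into two pairs and join each pair by an open walk, choose one of least total length. The two walks are edge-disjoint. Indeed, if both used an edge $uv$, removing it from each would leave two walks ending at $u$ and two ending at $v$. Joining these at $u$ and at $v$ would give a shorter solution.

There are three pairings. Applying BK and summing over all four points gives
$$V\,\mathbb E|C|^3\le3(V\chi)^2.$$
Since $(\mathbb E|C|^2)^2\le\chi\,\mathbb E|C|^3$, this proves the second bound in (2). The first is (1) with $n=2$. ∎

The second bound in (2), with $8$ in place of $3$, also follows from [Gl]. The edge-disjoint pairing is a classical fact of graph theory.

**Lemma 4 (Aizenman–Newman).** *Let $\bar\nabla_p$ be the maximum of $\nabla_p(u,v)$ over adjacent $u,v$. For $0<p<1$,*
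$$\Omega(1-\bar\nabla_p)\le-\frac d{dp}\frac1{\chi(p)}\le\Omega.$$

*Proof.* Let $W_{uv}=|C(u)|\,|C(v)|\,\mathbf 1(u\not\leftrightarrow v)$. Opening a closed edge $uv$ increases $\sum_x|C(x)|$ by $2W_{uv}$. By Russo's formula,
$$V\chi'=\sum_{(u,v)}\mathbb E[W_{uv}\mid uv\text{ closed}],$$
where the sum is over the $V\Omega$ ordered adjacent pairs. Each term is at most $\chi^2$, by BK in the graph with $uv$ deleted. Each term is at least $\mathbb EW_{uv}$, since $W_{uv}=0$ when $uv$ is open.

Given $C(u)=S$, the edges outside $S$ are still independent. If $v$ is connected to $x$, but by no path avoiding $S$, then $v\leftrightarrow y$ and $y\leftrightarrow x$ occur disjointly for some $y\in S$. So the expected number of vertices joined to $v$ by paths avoiding $S$ is at least $\chi-\chi\sum_{y\in S}\tau(y,v)$. This also holds if $v\in S$, when that number is zero. Therefore
$$\mathbb EW_{uv}\ge\chi^2-\chi\sum_{x,y}\mathbb P(u\leftrightarrow x,\ u\leftrightarrow y)\,\tau(y,v)\ge\chi^2\big(1-\nabla(u,v)\big),$$
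by (3). Divide the resulting bounds on $\chi'$ by $\chi^2$. ∎

For $h>0$, define the magnetization
$$M(p,h)=1-\mathbb E_pe^{-h|C|}.$$

**Lemma 5 (two-sided bound).** *For all $p$,*
$$\frac1{M(p,h)}\le\frac1{h\chi(p)}+\frac{\mathbb E_p|C|^2}{\chi(p)^2}.\tag{4}$$
*For $0<q\le p<1$,*
$$M(p,h)\le\chi(q)\left(h+\frac{\Omega(p-q)^2}{(p+q)(1-p)}\right).\tag{5}$$

*Proof.* Since $y/(1+y)\le1-e^{-y}$ for $y\ge0$, Cauchy–Schwarz gives
$$\chi^2\le\mathbb E\Big[\frac{h|C|}{1+h|C|}\Big]\ \mathbb E\Big[\frac{|C|(1+h|C|)}h\Big]\le M\cdot\Big(\frac\chi h+\mathbb E|C|^2\Big).$$
This is (4).

For (5), regard the cluster of $0$, with its open edges, as a subgraph. It equals a given connected subgraph $H\ni0$ with probability $p^{n_1}(1-p)^{n_0}$. Here $n_1$ counts the edges of $H$, and $n_0$ counts the other edges of $G$ touching $H$. Differentiating the identity $\sum_Hp^{n_1}(1-p)^{n_0}=1$ at $q$ gives $\mathbb E_qn_1/q=\mathbb E_qn_0/(1-q)$. Thus
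$$\mathbb E_qn_1=qm,\qquad \mathbb E_qn_0=(1-q)m,\qquad\text{where } m=\mathbb E_q[n_1+n_0]\le\Omega\chi(q).$$
The log-likelihood ratio is
$$\ell=\log\frac{p^{n_1}(1-p)^{n_0}}{q^{n_1}(1-q)^{n_0}}=\int_q^p\Big(\frac{n_1}s-\frac{n_0}{1-s}\Big)ds.$$
Using $e^x\ge1+x$, we get
$$M(p,h)=\mathbb E_q\big[1-e^{\ell-h|C|}\big]\le\mathbb E_q\big[h|C|-\ell\big]=h\chi(q)+m\int_q^p\frac{1-q/s}{1-s}\,ds.$$
Bound $1-s$ below by $1-p$. The function $1-q/s$ is concave, so its average over $[q,p]$ is at most its midpoint value $(p-q)/(p+q)$. This proves (5). ∎

## 3. The scaling window

From now on, assume (T).

**Proof of (a).** Integrate Lemma 4 over $[p,p_c]$, where $\bar\nabla\le a$. This step needs only $a<1$. ∎

We record three numerical consequences of (T):
$$\tfrac9{10}\le\Omega p_c\le\tfrac{10}9,\qquad p_c\le\tfrac1{30},\qquad \chi(p_c)^3\le V/9.\tag{6}$$
The first is (a) at $p=0$, where $\chi=1$. For the second, take $x,y$ adjacent. The terms $(u,v)=(x,x),(x,y),(y,y)$ give $\nabla_{p_c}(x,y)\ge3p_c$. For the third, sum (T) over $y$ to get $\chi(p_c)^3\le1+V/10$, and use $1\le\chi(p_c)^3/1000$.

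**Proof of (b).** We first show that
$$M(p,h)\le3(\sqrt h+\epsilon)\qquad\text{for }p\ge p_c.\tag{7}$$
We may assume $\sqrt h+\epsilon<1/3$. Put $\delta=\epsilon+\sqrt h/2$ and $q=p_c-\delta/\Omega$. By (6), we have $q>0$, $p\le1/20$ and
$$\Omega(p+q)(1-p)\ge\big(\tfrac95-\tfrac16\big)\tfrac{19}{20}\ge\tfrac32.$$
By (a), $\chi(q)\le1/(0.9\,\delta)$. So (5) gives
$$M(p,h)\le\frac{h+\frac23(2\epsilon+\sqrt h/2)^2}{0.9\,\delta}=\frac{\frac83\epsilon^2+\frac43\epsilon\sqrt h+\frac76h}{0.9\,(\epsilon+\sqrt h/2)}\le3(\sqrt h+\epsilon).$$
The last step follows by clearing the denominator and comparing coefficients.

Now use $y\wedge1\le\frac53(1-e^{-y})$ for $y\ge0$. With $y=|C|/k$, it gives
$$kP_{\ge k}(p)\le\mathbb E_p[|C|\wedge k]\le\tfrac53k\,M(p,1/k)\le5(\sqrt k+\epsilon k).$$
Let $Z_k$ be the number of vertices in clusters of size at least $k$, so that $\mathbb EZ_k=VP_{\ge k}$. We have $|C_{\max}|\le k+Z_k$. Taking $k=V^{2/3}$ gives the bound on $\mathbb E_p|C_{\max}|$. ∎

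**Proof of (c).** Put $u=V^{-1/3}+\epsilon$ and $h=V^{-2/3}$. Then $1/h\le uV$, and $M(p,h)\le3u$ by (7). By (4) and (2),
$$1\le\frac M{h\chi}+M\sqrt{\frac{3V}\chi}\le3r+3\sqrt{3r},\qquad\text{where } r=\frac{u^2V}\chi.$$
The right side is less than $1$ if $r\le1/36$. Hence $\chi\le36u^2V\le72(V^{1/3}+\epsilon^2V)$. ∎

**Proof of (d).** By continuity, choose $q\le p$ with $\chi(q)=10\sqrt k$. By (b) at $p_c$ and monotonicity, $\mathbb E_q[|C|\wedge k]\le5\sqrt k=\chi(q)/2$. So Cauchy–Schwarz and (2) give
$$\frac{\chi(q)^2}4\le\big(\mathbb E_q[|C|;\,|C|\ge k]\big)^2\le\chi(q)^3P_{\ge k}(q).$$
Thus $P_{\ge k}(p)\ge P_{\ge k}(q)\ge1/(4\chi(q))=1/(40\sqrt k)$. ∎

**Proof of (e).** The first bound is trivial if $k\le1$, so let $k>1$. Two vertices in clusters of size at least $k$ are either connected or lie in disjoint such clusters. By BK, $\mathbb EZ_k^2\le V\chi+(VP_{\ge k})^2$. Hence
$$\mathbb P(|C_{\max}|\ge k)=\mathbb P(Z_k>0)\ge\frac{(\mathbb EZ_k)^2}{\mathbb EZ_k^2}\ge\Big(1+\frac\chi{VP_{\ge k}^2}\Big)^{-1},$$
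and (d) gives the first bound. At $k=\chi^2/100$, that bound is at least $1/3$ by (6). This gives the second. ∎

**Proof of Theorem 1.** By monotonicity, it suffices to prove lower bounds at $p_-=\min(p,p_c)$ and upper bounds at $\max(p,p_c)$. Put $\mu=(\Lambda+1/\lambda)^{-1}$ and $b_1=\mu^2/100$. By (a),
$$\mu V^{1/3}\le\chi(p_-)\le\lambda V^{1/3}.$$
Together with (c), this proves part 3, with $b_7=\mu$ and $b_8=72(1+\Lambda^2)$.

If $1\le k\le b_1V^{2/3}$, then $k\le\chi(p_-)^2/100$ and $|\epsilon|\sqrt k\le1/10$. So (d) and (b) prove part 1, with $b_2=1/40$ and $b_3=6$.

Parts (e) and (b) bound $\mathbb E_p|C_{\max}|$, with $b_4=\mu^2/300$ and $b_5=6+5\Lambda$. For $\omega\ge1/b_1$, Markov's inequality and (e) give
$$\mathbb P_p(|C_{\max}|>\omega V^{2/3})\le\frac{b_5}\omega,\qquad \mathbb P_p(|C_{\max}|<V^{2/3}/\omega)\le\frac{1600\lambda}\omega.$$
Part 2 follows with $b_6=b_5+1600\lambda+1/b_1$, since the probability bound is then trivial for $\omega<1/b_1$. ∎

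## 4. Outside the window

**Proof of (f).** By (6), $L>2$. Define $t>0$ by $2t\chi^2=1-1/(2L)$, and put $g(x)=x^2e^{tx}$. Since $g(|C_{\max}|)\le\sum_x|C(x)|e^{t|C(x)|}$, inequality (1) gives
$$\mathbb Eg(|C_{\max}|)\le V\chi\sum_{n\ge0}\frac{(2n-1)!!}{n!}(t\chi^2)^n=\frac{V\chi}{\sqrt{1-2t\chi^2}}=V\chi\sqrt{2L}.$$
Also $g(2L\chi^2)=(2L)^2V\chi/\sqrt e$. Therefore
$$\mathbb Eg(|C_{\max}|)\le\sqrt e\,(2L)^{-3/2}g(2L\chi^2)\le g(2L\chi^2).$$
The function $g$ is increasing and convex on $[0,\infty)$. Markov's inequality gives the first claim and Jensen's inequality gives the second. ∎

**Proof of (g).** Since $\sqrt k\le\epsilon k$, the upper bound follows from (b).

For the lower bound, colour each vertex green independently with probability $1-e^{-h}$. Let $S$ be the set of vertices not connected to a green vertex, so that $M=\mathbb P(0\notin S)$.

For a vertex set $A\ni0$, let $\tau_A(x)$ be the probability that $0\leftrightarrow x$ inside $A$. Cut an open self-avoiding path from $0$ at its first exit from $A$, if there is one. Applying BK and summing over the endpoint gives
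$$\chi\le\sum_{x\in A}\tau_A(x)+p\chi\sum_{u\in A,\ v\notin A,\ u\sim v}\tau_A(u).\tag{8}$$

The event $\{S=A\}$ says that $A$ has no green vertex, that its boundary edges are closed, and that every other vertex reaches a green vertex outside $A$. It does not involve the edges inside $A$. So, given $S=A$, the first sum in (8) is the mean of $|C|$. The second sum is the mean number of edges from $C$ to the complement of $S$. Each such edge is pivotal for $\{0\notin S\}$.

Multiply (8) by $\mathbb P(S=A)$, sum over $A\ni0$, and apply Russo's formula:
$$(1-M)\chi\le\mathbb E\big[|C|e^{-h|C|}\big]+p\chi\,\partial_pM.$$
Since $ye^{-y}\le1-e^{-y}$, the expectation is at most $M/h$. Hence, for every $p\in(0,1)$,
$$1\le M\Big(1+\frac1{h\chi}\Big)+p\,\partial_pM.\tag{9}$$

Now let $0<\epsilon\le1$ and $h=\epsilon\epsilon_0$. By the mean value theorem, some $s\in(p_c,p)$ satisfies $\partial_pM(s,h)\le\Omega M(p,h)/\epsilon$. Also $h\chi(s)\ge\epsilon$. Applying (9) at $s$ and using (6), we get
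$$1\le M(p,h)\Big(1+\frac1\epsilon+\frac{\Omega p}\epsilon\Big),\qquad\text{so}\qquad M(p,\epsilon\epsilon_0)\ge\frac\epsilon5.\tag{10}$$
Finally, $1-e^{-hx}\le\mathbf 1(x\ge k)+h(x\wedge k)$. By (b) and the assumed range of $k$,
$$P_{\ge k}(p)\ge\frac\epsilon5-\epsilon\epsilon_0\cdot10\epsilon k\ge\frac\epsilon{10}.\qquad∎$$

## 5. The other theorems of [BCHSS]

The theorem numbers in this section are those of [BCHSS].

**Theorem 1.1 (critical threshold).** This is Lemma 4 integrated over $[0,p_c]$, and over the interval between two thresholds.

**Theorem 1.2 (subcritical phase).** This is (a), (f), and (e) with $k=\chi^2/(3600\omega)$.

**Theorem 1.4 (supercritical phase).** This follows from (b), Markov's inequality and (c). The constants $7,21,81$ stated there become $6,5,72$.

**Theorem 1.5 (sharpened bounds).** Here one assumes $\bar\nabla_p\le K_1/\Omega+K_2\chi(p)^3/V$ for $p\le p_c$, with $a=K_1/\Omega+K_2\lambda^3<1$. We integrate as in [BCHSS]. By (a),
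$$\frac\Omega V\int_p^{p_c}\chi(s)^3ds\le\frac1{\epsilon_0V}\int_0^{|\epsilon|}\frac{dt}{(\epsilon_0+(1-a)t)^2}=\frac{\lambda^3\epsilon_0|\epsilon|}{\epsilon_0+(1-a)|\epsilon|}.$$
Lemma 4 then gives the asserted bound
$$\frac1{\chi(p)}\ge\epsilon_0+|\epsilon|\Big(1-\frac{K_1}\Omega-\frac{K_2\lambda^3\epsilon_0}{\epsilon_0+(1-a)|\epsilon|}\Big).$$
The sharpened bound on $\Omega p_c$ is the case $p=0$, where the last denominator is at least $1-a$.

**Theorem 1.6 (percolation probability).** Fix $0<\alpha<1$, and put $N=\epsilon^{-2}(\epsilon V^{1/3})^\alpha$ and $\theta=P_{\ge N}(p)$. If $\epsilon V^{1/3}\ge1$, then $\theta\le10\epsilon$ by (b). If also $\epsilon\le1$ and $\epsilon V^{1/3}\ge(100/\lambda)^{1/(1-\alpha)}$, then $N$ lies in the range of (g), so $\theta\ge\epsilon/10$. This is part (i).

For part (ii), keep these assumptions. We use the Efron–Stein inequality $\operatorname{Var}f\le p(1-p)\sum_e\mathbb E(\Delta_ef)^2$ [BLM, Theorem 3.1]. When $e=uv$ is closed,
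$$0\le\Delta_eZ_N\le(|C(u)|\wedge N)+(|C(v)|\wedge N)\le2N.$$
Therefore, by (b) and (6),
$$\operatorname{Var}Z_N\le p\sum_e\mathbb E[(\Delta_eZ_N)^2;\,e\text{ closed}]\le2p\Omega VN\,\mathbb E[|C|\wedge N]\le50\,\epsilon N^2V.$$
Since $\epsilon^2\epsilon_0V\ge\epsilon_0^3V\ge1$, we have $N\le\epsilon V/100\le\theta V$. So $|C_{\max}|>(1+s)\theta V$ implies $Z_N>(1+s)\mathbb EZ_N$. By Chebyshev's inequality, this has probability at most $5000N^2/(s^2\epsilon V)$. With $\eta=\frac{3-2\alpha}{3(5-2\alpha)}$ and $s=(\epsilon V^\eta)^{-1}$, we obtain part (ii):
$$\mathbb P_p\Big(|C_{\max}|>\big[1+(\epsilon V^\eta)^{-1}\big]\theta V\Big)\le5000\,(\epsilon V^\eta)^{-(3-2\alpha)}.$$

**Theorem 1.7 (magnetization).** This uses the variable $\gamma=1-e^{-h}$, which satisfies $\gamma\le h\le\gamma/(1-\gamma)$. As in the original proof, both $a$ and $\epsilon_0$ are assumed small.

Bernoulli's inequality gives $M\le\gamma\chi$. The bound $M\le\sqrt{12\gamma}+3\max(\epsilon,0)$ follows from (7) if $\gamma\le1/4$, and is trivial otherwise.

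If $\chi^2\le1/\gamma$, then (4) and (2) give $M\ge\gamma\chi/2$. Otherwise, decrease $p$ until $\chi^2=1/\gamma$ and apply the same bound. Thus $M\ge\frac12\min\{\sqrt\gamma,\gamma\chi\}$.

Finally, let $\gamma=\rho/N$, with $0\le\alpha<1$ and $0<\epsilon\le1$. Once $(\epsilon V^{1/3})^{1-\alpha}\ge1/(\lambda\rho)$, we have $h\ge\gamma\ge\epsilon\epsilon_0$. Then (10) gives $M\ge\epsilon/5$, which is the remaining assertion.
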